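# SLOW AND FINITE TIME DYNAMICS OF NONLINEAR-DAMPED DUFFING OSCILLATORS, STRINGS, BEAMS AND PLATES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duffing systems whose damping is a linear term plus a fractional power $0<\alpha<1$ of the velocity are classified by the way their motion ends, for finitely or infinitely many degrees of freedom. Every finite energy motion is either slow, with energy asymptotic to a positive multiple of $t^{-2\alpha/(1-\alpha)}$, or decays at least exponentially. The slow motions form a nonempty open set, and their limiting shapes and best constant are determined. For coupled oscillators, strings, beams and plates, every strong solution that is not slow stops in finite time. Near equilibrium, stopping is shown to be exceptional.

**Keywords:** Duffing equation; sublinear damping; finite time dynamics; optimal decay rate; beams and plates.

**AMS Subject Classification:** 34D05, 35B40, 35L90, 74H40.

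## 1. Introduction

The aim of this paper is to decide how the free motion of a Duffing system ends when the damping force contains a fractional power of the velocity. Mickens, Bullock, Collins and Oyedeji [1] considered

$$\ddot x+x+\varepsilon\beta x^3=-\varepsilon\left[c_1\dot x+c_2\,\mathrm{sgn}(\dot x)|\dot x|^\alpha\right],\qquad 0<\alpha<1,\tag{1.1}$$

and argued that its solutions perform finitely many cycles and are then exactly zero. The second assertion is too strong. For a linear spring with power-law friction, the work of Díaz and Liñán [2], Amann and Díaz [3] and Vázquez [4] shows that only two orbits stop. The others creep to rest like $t^{-\alpha/(1-\alpha)}$. These results rest on the phase plane and concern one degree of freedom.

The applications that motivate [1], namely beams, plates, nanotubes and graphene sheets, have infinitely many degrees of freedom. For such systems the classical theory gives upper bounds for the energy, of order $t^{-2\alpha/(1-\alpha)}$; see [5, 6]. We know of no matching lower bound for interior damping of this kind, and of no classification of the motions. For powers larger than one, the question of optimality is posed in [7, Problem 4.1], and [8] gives sharp bounds for the supremum over all data. For dry friction, an alternative between stopping and exponential convergence is obtained in [9]. The results of [7–9] just mentioned do not concern $0<\alpha<1$.

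We prove the following.

1. Every finite energy motion either decays at least exponentially or has energy asymptotic to a positive multiple of $t^{-2\alpha/(1-\alpha)}$. The second case is open and nonempty, so the classical rate is optimal on every bounded domain. The best constant and the limiting shapes are identified (Theorem 1).
2. For finite systems, strings, beams and plates, a strong solution of the first kind stops in finite time (Theorem 2).
3. Near equilibrium, the stopping data of these systems lie on a Lipschitz graph. Its codimension is exactly $m$ for $m$ oscillators, and it can be taken arbitrarily large for a continuum (Theorem 3).

Three ideas are borrowed. Rayleigh quotients decrease along first-order doubly nonlinear flows, as in Hynd and Lindgren [10]. Ghisi, Gobbino and Haraux [11] used corrected quotients to separate slow from fast solutions of linearly damped second-order equations. Carles and Gallo [12] obtained extinction for a Schrödinger equation by interpolation. The new step here is Lemma 1, which makes the quotient almost monotone in the presence of both inertia and sublinear friction.

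Section 2 introduces the model, and Section 3 collects the basic identities. Section 4 gives the large time analysis, and Section 5 discusses special cases. Section 6 treats finite time dynamics. Section 7 is a summary.

## 2. A Duffing system with nonlinear damping

Let $\Omega$ be a finite measure space. Let $H=L^2(\Omega)$ be the real Hilbert space with scalar product $(\cdot,\cdot)$, and write $|\cdot|_q$ for the $L^q$ norm. Consider

$$\ddot u+Au+F(u)=-c\dot u-g(\dot u),\qquad g(v)=\mathrm{sgn}(v)|v|^\alpha,\tag{2.1}$$

with $c>0$ and $0<\alpha<1$. Any positive coefficient of $g$ can be made equal to one by rescaling $u$. The restoring force has the following properties.

(i) $A$ is self-adjoint with compact resolvent and eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. We put $V=\operatorname{Dom}A^{1/2}$ and $\|u\|=|A^{1/2}u|_2$.

(ii) $F:V\to H$ is the gradient of a $C^1$ potential $W$, with $F(0)=0$ and $0\le 2W(u)\le (F(u),u)$.

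(iii) $|F(u)-F(w)|_2\le L(\|u\|+\|w\|)^2\|u-w\|$.

For the results on stopping, we also assume:

(iv) $|v|_\infty\le C\|v\|^{1-a}|v|_2^{a}$ on $V$, for some $0<a\le1$.

The main examples, with $\beta\ge0$, are these.

(a) If $\Omega$ is a single point, we recover Eq. (1.1). A set of $m$ points gives $m$ coupled oscillators. Here (iv) holds with $a=1$.

(b) Let $A=-\Delta$ with Dirichlet conditions on a bounded open set in $\mathbb R^d$. Take $F=0$, or $F=\beta u^3$ if $d\le3$. For the string, $d=1$, property (iv) holds with $a=1/2$.

(c) For a clamped beam or plate, $A=\Delta^2$ and $d=1,2$. Take $F=\beta u^3$, or the stretching force $F=-\beta|\nabla u|_2^2\Delta u$. The Gagliardo–Nirenberg inequality gives (iv) with $a=1-d/4$.

Throughout,

$$p=1+\alpha,\qquad k=\frac{\alpha}{1-\alpha},\qquad \nu=\frac1{2k},\qquad \lambda_*=\min_{v\in V\setminus\{0\}}\frac{\|v\|^2}{|v|_p^2}>0.\tag{2.2}$$

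The minimum exists because $V$ embeds compactly in $L^p$.

## 3. Mathematical preliminaries

Put $X=V\times H$ and $X_1=\operatorname{Dom}A\times V$. Although $g$ is not Lipschitz, it is continuous and monotone on $H$. Hence $(u,v)\mapsto(-v,Au+cv+g(v))$ is maximal monotone in $X$, with domain $X_1$.

The theory of such operators with locally Lipschitz perturbations [13], together with the energy bound below, gives a unique solution $U=(u,\dot u)\in C([0,\infty);X)$ for every $(u_0,u_1)\in X$. It is called *strong* if $(u_0,u_1)\in X_1$. Every solution solves $\ddot u+Au=f$ with $f\in C([0,\infty);H)$, so the usual multiplier identities are valid.

Define

$$E=\tfrac12|\dot u|_2^2+\tfrac12\|u\|^2+W(u),\quad M=(u,\dot u)+\tfrac c2|u|_2^2,\quad n=|u|_p,\quad s=|\dot u|_p .$$

Wherever $n>0$ we have $|\dot n|\le s$. Multiplying Eq. (2.1) by $\dot u$ gives

$$\dot E=-D,\qquad D=c|\dot u|_2^2+s^p.\tag{3.1}$$

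Multiplying it by $u$, and using (ii) and Hölder's inequality, gives

$$\dot M=|\dot u|_2^2-\|u\|^2-(F(u),u)-(g(\dot u),u)\le 2|\dot u|_2^2-2E+s^\alpha n.\tag{3.2}$$

For two solutions, set $z=u-\tilde u$ and $Z=(z,\dot z)$. Monotonicity of $g$ and (iii) imply

$$\frac{d}{dt}\|Z\|_X^2+2c|\dot z|_2^2\le4L(E+\tilde E)\|Z\|_X^2 .$$

Therefore

$$\|Z(t)\|_X^2+2c\int_0^t|\dot z|_2^2\le\|Z(0)\|_X^2\exp\Big(4L\int_0^t(E+\tilde E)\Big).\tag{3.3}$$

For a strong solution, Duhamel's formula shows that $\|U(h)-U(0)\|_X/h$ tends, as $h\downarrow0$, to

$$R_0=\|(u_1,\;Au_0+F(u_0)+cu_1+g(u_1))\|_X.$$

Applying Eq. (3.3) to $u(\cdot+h)$ and $u$, and letting $h\downarrow0$, we obtain

$$\|\dot u(t)\|\le R_0\exp\Big(4L\int_0^tE\Big).\tag{3.4}$$

The analysis below applies to solutions for which, with constants $K>0$ and $\gamma\ge0$,

$$|\dot u|_2^2\le KE^\gamma D,\qquad |M|\le KE^{1+\gamma}\qquad\text{for all }t\ge0.\tag{3.5}$$

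Every solution satisfies Eq. (3.5) with

$$\gamma=0,\qquad K=\max\{c^{-1},\ \lambda_1^{-1/2}+c\lambda_1^{-1}\}.\tag{3.6}$$

A positive value of $\gamma$ will be needed in Section 6.

## 4. Large time analysis of Eq. (2.1)

At times when $u\ne0$, introduce

$$Q=\frac E{n^2},\qquad \sigma=\Big(\frac{2E}{n^p}\Big)^{1/\alpha},\qquad y=\frac{s^\alpha n}{2E},$$

$$\Psi(y)=(y^{1/\alpha}-1)(y-1),\qquad G=2\sigma\Psi(y)+\frac{c|\dot u|_2^2}{E}.$$

The value $y=1$ corresponds to a balance between friction and restoring force. Note that $G\ge0$ and $Q\ge\lambda_*/2$. Direct substitution gives

$$\frac sn=\sigma y^{1/\alpha},\qquad \frac{s^p}E=2\sigma y^{1+1/\alpha},\qquad \sigma=(2Q^{p/2})^{1/\alpha}E^\nu.\tag{4.1}$$

We record three bounds:

$$\frac sn\le\frac DE+G,\qquad \sigma\le2^{1/\alpha}\Big(\frac DE+G\Big),\qquad \frac sn\le2^{1/\alpha}\sigma+G.\tag{4.2}$$

If $y\le1/2$, then $\Psi\ge1/4$, so $G\ge\sigma/2\ge s/n$. If $y\ge1/2$, then $D/E\ge s/n\ge2^{-1/\alpha}\sigma$. This proves the first two bounds. The third is clear for $y\le2$, while for $y\ge2$ we have $G\ge\sigma y^{1/\alpha}$.

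**Lemma 1.** *There are $\delta,C_1>0$, depending only on $\alpha,K,\gamma$, with the following property. Suppose that Eq. (3.5) holds, that $u(t_0)\neq0$, and that $\theta_0:=\sigma(t_0)E(t_0)^\gamma<\delta$. Then for all $t\ge t_0$ we have $u(t)\ne0$ and*

$$\ln\frac{Q(t)}{Q(t_0)}+\frac12\int_{t_0}^tG\le C_1\theta_0\le\frac12.\tag{4.3}$$

*Moreover, $\int_{t_0}^\infty G<\infty$, $E\to0$, and $Q$ has a finite positive limit $Q_\infty$.*

*Proof.* Equations (3.1) and (4.1) give

$$\frac{d}{dt}\ln Q\le-\frac DE+\frac{2s}n=-G-2\sigma(y-1).$$

Equation (3.2) reads $2E(y-1)\ge\dot M-2|\dot u|_2^2$. Consequently $\Lambda=\ln Q+\sigma M/E$ satisfies

$$\dot\Lambda\le-G+\frac{2\sigma|\dot u|_2^2}{E}+M\frac{d}{dt}\frac\sigma E.$$

Since $\sigma/E=2^{1/\alpha}E^{1/\alpha-1}n^{-p/\alpha}$, the first bound in Eq. (4.2) yields

$$\Big|\frac d{dt}\frac\sigma E\Big|\le\frac\sigma E\Big[\Big(\frac1\alpha-1\Big)\frac DE+\frac p\alpha\frac sn\Big]\le\frac2\alpha\frac\sigma E\Big(\frac DE+G\Big).$$

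Put $\theta=\sigma E^\gamma$. By Eq. (3.5),

$$\dot\Lambda\le-G+\frac{4K}\alpha\,\theta\Big(\frac DE+G\Big),\qquad|\Lambda-\ln Q|\le K\theta.\tag{4.4}$$

Choose

$$b=2^{p/(2\alpha)},\qquad C_1=2Kb+\frac{4Kb}{\alpha(\nu+\gamma)},\qquad\delta=\min\Big\{\frac\alpha{8Kb},\frac1{2C_1}\Big\}.$$

Let $[t_0,t_1)$ be the maximal interval on which $u\ne0$ and $Q<2Q(t_0)$. On this interval, Eqs. (4.1) and (3.1) give

$$\theta\le b\theta_0\Big(\frac E{E(t_0)}\Big)^{\nu+\gamma},\qquad\int_{t_0}^{t_1}\theta\frac DE\le\frac{b\theta_0}{\nu+\gamma}.\tag{4.5}$$

In particular $4K\theta/\alpha\le1/2$. Integrating Eq. (4.4) therefore proves Eq. (4.3) on $[t_0,t_1)$. Since $Q\ge\lambda_*/2$, the function $G$ is integrable there.

Suppose that $t_1<\infty$. By Eq. (4.1), $\sigma$ is bounded on $[t_0,t_1)$, so the third bound in Eq. (4.2) shows that $s/n$ is integrable. Thus $n(t_1)>0$. Also $Q(t_1)\le e^{1/2}Q(t_0)<2Q(t_0)$, which contradicts maximality. Hence $t_1=\infty$.

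If $E$ had a positive limit, then $D/E$ would be integrable and $\sigma$ would be bounded below by a positive constant. This contradicts the second bound in Eq. (4.2). So $E\to0$ and $\theta\to0$.

Finally, $\Lambda$ is bounded below, and $\dot\Lambda$ is bounded above by an integrable function. Therefore $\Lambda$ converges, and so does $\ln Q$. ∎

The next lemma covers all solutions to which Lemma 1 never applies.

**Lemma 2.** *Suppose that Eq. (3.5) holds and that $\sigma E^\gamma\ge\delta$ whenever $u\ne0$. Put $K_1=2K+2^{1/\alpha}/\delta$ and $Y=M+K_1E^{1+\gamma}$. Then*

$$\dot Y\le-E,\qquad\tfrac12K_1E^{1+\gamma}\le Y\le\tfrac32K_1E^{1+\gamma}.\tag{4.6}$$

*Proof.* If $u=0$ or $y\le1/2$, then $s^\alpha n\le E$. Otherwise Eq. (4.1) gives $s^p=\sigma y^{1/\alpha}s^\alpha n\ge2^{-1/\alpha}\sigma s^\alpha n$. In both cases

$$s^\alpha n\le E+2^{1/\alpha}\delta^{-1}E^\gamma D.$$

Equations (3.2) and (3.5) now give $\dot M\le-E+K_1E^\gamma D$, and hence $\dot Y\le-E$. The bounds on $Y$ follow from $K\le K_1/2$. ∎

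**Theorem 1.** *Assume (i)–(iii). There are $\delta_0,\omega>0$, depending only on $\alpha,c,\lambda_1$, such that every finite energy solution of Eq. (2.1) is of exactly one of two kinds.*

***Fast:*** *for all $t\ge0$,*

$$\delta_0|u(t)|_p^p\le E(t)\le3E(0)e^{-\omega t}.\tag{4.7}$$

***Slow:*** *$E(t_0)<\delta_0|u(t_0)|_p^p$ for some $t_0$, and*

$$\lim_{t\to\infty}t^{2k}E(t)=\mathcal E,\qquad0<\mathcal E\le\mathcal E_*:=\tfrac12k^{2k}\lambda_*^{-p/(1-\alpha)}.\tag{4.8}$$

*For a slow solution, $t^k|\dot u(t)|_2\to0$. Every sequence $t_j\to\infty$ has a subsequence along which $t_j^ku(t_j)$ converges in $V$ to a solution of*

$$A\phi=k^\alpha g(\phi),\qquad\|\phi\|^2=2\mathcal E.\tag{4.9}$$

*The slow data form an open subset of $X$. This set contains all sufficiently small nonzero multiples of any $(u_0,u_1)$ with $u_0\ne0$. The constant $\mathcal E_*$ cannot be lowered.*

*Proof.* **Step 1: the alternative.** Use the constants in Eq. (3.6), and put $\delta_0=\delta^\alpha/2$. The hypothesis of Lemma 1 then becomes $E(t_0)<\delta_0n(t_0)^p$. If it fails at all times, Lemma 2 gives Eq. (4.7) with $\omega=2/(3K_1)$.

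The hypothesis is a strict inequality, so it defines an open set of data by Eq. (3.3). For data $\eta(u_0,u_1)$ with $u_0\neq0$ and $\eta$ small, it holds at $t_0=0$, because $E(0)=O(\eta^2)$ and $p<2$. From now on we assume that it holds at some time.

**Step 2: the rate.** The function $\Psi$ vanishes only at $y=1$ and grows like $y^{p/\alpha}$. Hence for each $\eta>0$ there is $C_\eta\ge1$ such that

$$|y^{1+1/\alpha}-1|+|y^{1/\alpha}-1|^p\le\eta+C_\eta\Psi(y)\qquad(y\ge0).\tag{4.10}$$

By Eq. (4.1), it follows that $|D/E-2\sigma|\le2\eta\sigma+C_\eta G$.

The function $J=E^{-\nu}$ is nondecreasing and satisfies $\dot J=\nu JD/E$. Moreover,

$$\sigma J\to\kappa:=(2Q_\infty^{p/2})^{1/\alpha}.$$

Choose $t_2$ so large that $\nu C_\eta\int_{t_2}^\infty G\le\eta$ and

$$|\dot J-2\nu\kappa|\le3\nu\kappa\eta+\nu C_\eta JG\qquad(t\ge t_2).$$

Integration gives

$$|J(t)-J(t_2)-2\nu\kappa(t-t_2)|\le3\nu\kappa\eta t+\eta J(t).$$

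Since $\eta$ is arbitrary, $J(t)/t\to2\nu\kappa=\kappa/k$. It follows that

$$t^{2k}E\to\mathcal E=\tfrac12k^{2k}(2Q_\infty)^{-p/(1-\alpha)},\qquad t\sigma\to k,\qquad t^kn\to\ell>0.\tag{4.11}$$

The identities $2E=\sigma^\alpha n^p$ and $2k=\alpha+kp$ show that $2\mathcal E=k^\alpha\ell^p$. Since $2Q_\infty\ge\lambda_*$, we have $\mathcal E\le\mathcal E_*$.

To see that this bound is sharp, take the data $(\eta\psi,0)$, where $\psi$ is a minimizer in Eq. (2.2). As $\eta\to0$, we have $2Q(0)\to\lambda_*$ and $\theta_0\to0$. Equation (4.3) then gives $2Q_\infty\to\lambda_*$, so $\mathcal E\to\mathcal E_*$.

**Step 3: the shape.** Put $w_j(\tau)=t_j^ku(t_j\tau)$ for $1\le\tau\le2$. These functions are bounded in $C([1,2];V)$. By Eqs. (4.1) and (4.11), uniformly in $\tau$,

$$|w_j'(\tau)|_p=\big(k\ell\tau^{-k-1}+o(1)\big)\,y(t_j\tau)^{1/\alpha}.$$

Because $t\sigma\to k$,

$$\int_1^2\Psi(y(t_j\tau))\,d\tau\le C\int_{t_j}^{2t_j}G\to0.$$

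Equation (4.10) now shows that

$$|w_j'|_p\to k\ell\tau^{-k-1}\quad\text{in }L^p(1,2).\tag{4.12}$$

By the Arzelà–Ascoli theorem, a subsequence converges to some $w$ in $C([1,2];L^p)$. Along it, $w_j(\tau)\rightharpoonup w(\tau)$ in $V$ for each $\tau$, and $w_j'\rightharpoonup w'$ in $L^p((1,2)\times\Omega)$.

We have $|w(\tau)|_p=\ell\tau^{-k}$, so $|w'|_p\ge k\ell\tau^{-k-1}$ almost everywhere. Weak lower semicontinuity and Eq. (4.12) force equality. The space-time $L^p$ norms of $w_j'$ therefore converge to that of $w'$, and uniform convexity makes the convergence strong.

We also obtain

$$|w|_p^{-\alpha}\int_\Omega g(w)w'=\frac d{d\tau}|w|_p=-|w'|_p.$$

This is the case of equality in Hölder's inequality. Thus $w'=-kw/\tau$, and $w=\tau^{-k}\phi$ with $\phi\in V$ and $|\phi|_p=\ell$.

Since $(k+1)\alpha=k$, the rescaled equation is

$$t_j^{-2}w_j''+ct_j^{-1}w_j'+t_j^kF(t_j^{-k}w_j)+Aw_j+g(w_j')=0.$$

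Test it with $\chi(\tau)v$, where $\chi\in C_c^\infty(1,2)$ and $v\in V$. The first two terms tend to zero after integration by parts. The third is $O(t_j^{-2k})$ by (iii). Finally, $g(w_j')\to g(w')$ in $L^{p/\alpha}((1,2)\times\Omega)$, and hence in $L^2$. In the limit, $A\phi=k^\alpha g(\phi)$.

It follows that $\|\phi\|^2=k^\alpha\ell^p=2\mathcal E$. On the other hand,

$$\|w_j(1)\|^2+t_j^{2k}|\dot u(t_j)|_2^2\le2t_j^{2k}E(t_j)\to\|\phi\|^2.$$

Together with weak convergence, this proves that $w_j(1)\to\phi$ in $V$ and $t_j^k|\dot u(t_j)|_2\to0$. The original sequence was arbitrary, so the proof is complete. ∎

## 5. General comments

The following consequences of Theorem 1 relate it to [1] and describe some special cases.

i) The limit set of $t^ku(t)$ is compact and connected. If Eq. (4.9) has at most countably many solutions, then $t^ku(t)$ converges to one of them.

This applies to the string with fixed ends. For $-\phi''=k^\alpha g(\phi)$, the distance between consecutive zeros is proportional to the amplitude raised to the power $(1-\alpha)/2$. There are therefore exactly two shapes for each number of nodes.

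ii) For Eq. (1.1), with $\varepsilon,c_1,c_2>0$ and $\beta\ge0$, every slow motion satisfies

$$x(t)\sim\pm(\varepsilon c_2)^{1/(1-\alpha)}\Big(\frac kt\Big)^k.\tag{5.1}$$

Its oscillations do cease, as asserted in [1], but it never stops. The final creep does not depend on $\beta$ or $c_1$, and it depends on the initial state only through its sign.

iii) Two steps in [1] account for the discrepancy. Averaging requires friction to be small compared with the restoring force, and this fails at amplitudes of order $(\varepsilon c_2)^{1/(1-\alpha)}$. Also, Section 6 of [1] excludes convergence of the integral in its Eq. (6.8b) by varying $\varepsilon$ while holding the limit of that integral fixed. The limit itself depends on $\varepsilon$, through the phase.

iv) The linear damping can be removed in two situations. If $c=0$, then

$$|\dot u|_2^2\le|\dot u|_\infty^{1-\alpha}D,$$

so Eq. (3.5) holds with $\gamma=0$ whenever the velocity is uniformly bounded. This is true for every finite system. By Eq. (3.4), it is also true for strong solutions when $F=0$ and assumption (iv) holds. In these cases the alternative and the asymptotics of Theorem 1 follow by the same proof, with $\delta_0$ and $\omega$ depending on a bound for the data in $X_1$.

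## 6. Mathematical analysis of finite time dynamics

Assume now that (i)–(iv) hold, and fix

$$\gamma=\frac{a(1-\alpha)}4>0.$$

The inequality $\delta_0n^p\le E$, which defines a fast motion, allows the argument of Section 4 to be repeated with this value of $\gamma$.

**Theorem 2.** *Every fast strong solution vanishes identically after a time*

$$T\le CE(0)^\gamma,\tag{6.1}$$

*where $C$ is uniform on bounded subsets of $X_1$. Thus every strong solution either stops in finite time or satisfies Eqs. (4.8) and (4.9).*

*Proof.* All constants below are uniform on bounded subsets of $X_1$. By Eq. (4.7), $\int_0^\infty E\le3E(0)/\omega$. Equation (3.4) then gives $\|\dot u\|\le C$ for all time.

By (iv), $|\dot u|_\infty\le CE^{a/2}$ and $|u|_\infty\le CE^{1/2}$. Using $n^p\le E/\delta_0$ and the boundedness of $E$, we find

$$|\dot u|_2^2\le|\dot u|_\infty^{1-\alpha}s^p\le CE^{2\gamma}D,\qquad|u|_2^2\le|u|_\infty^{1-\alpha}n^p\le CE^{1+2\gamma}.$$

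The second bound gives $|M|\le CE^{1+\gamma}$. Hence Eq. (3.5) holds with the present $\gamma$.

Suppose that the hypothesis of Lemma 1 held at some time for this $\gamma$. Then $u$ would remain nonzero, $E$ would tend to zero, and $Q$ would stay bounded. However, Eq. (4.7) would give

$$Q\ge\delta_0^{2/p}E^{1-2/p}\to\infty,$$

a contradiction. Lemma 2 therefore applies, and

$$\dot Y\le-\Big(\frac Y{2K_1}\Big)^{1/(1+\gamma)}.$$

Integration shows that $Y$, and hence $E$, vanishes by the time $2K_1(1+1/\gamma)E(0)^\gamma$. ∎

This proof also applies to the two cases with $c=0$ described in Section 5. We now return to $c>0$ and ask how many motions stop.

Let $B_r$ be the open ball of radius $r$ about zero in $X_1$. Let $\Pi_N$ be the orthogonal projection onto the first $N$ eigenfunctions of $A$.

**Theorem 3.** *(a) For every integer $N$ with $1\le N\le\dim H$, there is $r>0$ such that any two stopping motions with data in $B_r$ satisfy*

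$$\|\Pi_N(u_0-\tilde u_0)\|^2\le\|(I-\Pi_N)(u_0-\tilde u_0)\|^2+|u_1-\tilde u_1|_2^2.\tag{6.2}$$

*The stopping data in $B_r$ thus lie on a Lipschitz graph of codimension $N$, and the slow data are open and dense in $B_r$.*

*(b) If $\dim H=m<\infty$, there are $\rho>0$ and a Lipschitz map $h$ such that, for $|u_0|_2\le\rho$ and $|u_1|_2\le\rho$, the motion stops if and only if $u_0=h(u_1)$. In this neighborhood, the stopping data form an $m$-dimensional Lipschitz graph in the $2m$-dimensional phase space.*

*Proof.* (a) Take $r\le1$. By Theorem 2, both motions vanish after a time $T=Cr^{2\gamma}$. Their difference satisfies $z(0)=-\int_0^T\dot z$. Equation (3.3) gives

$$\|\Pi_Nz(0)\|^2\le\lambda_N|z(0)|_2^2\le\lambda_NT\int_0^T|\dot z|_2^2\le C\lambda_Nr^{2\gamma}\|Z(0)\|_X^2.$$

Choose $r$ so that $C\lambda_Nr^{2\gamma}\le1/2$. Equation (6.2) follows.

In particular, consider any line along which only the first modal displacement varies. It contains at most one stopping datum in $B_r$. All its other points in $B_r$ are slow by Theorem 2, which proves density. Openness was proved in Theorem 1.

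(b) Apply (a) with $N=m$. Choose $\rho$ so small that the stated neighborhood lies in $B_r$ and

$$E(0)<\delta_0|u_0|_p^p\qquad\text{whenever }|u_0|_2=\rho,\ |u_1|_2\le\rho.$$

This is possible because $p<2$.

Fix $u_1$. By Lemma 1, $u(t)\ne0$ for all $t\ge0$ when $|u_0|_2=\rho$. The maps $u_0\mapsto u(t)$ therefore form a homotopy from the identity with no zeros on this sphere. By Brouwer degree, for each positive integer $j$ there is $u_0^j$ in the ball whose solution satisfies $u^j(j)=0$.

Lemma 1 then forces $\delta_0n^p\le E$ on $[0,j]$ for that solution. By continuous dependence, any limit point of the $u_0^j$ gives a fast motion, and this motion stops by Theorem 2. Uniqueness of $h(u_1)$ and the Lipschitz property follow from Eq. (6.2). ∎

Nontrivial stopping motions also occur in continua. For a periodic beam on an elastic foundation, $A=\partial_x^4+1$ and $F=\beta u^3$, the spatially uniform solutions obey a scalar equation. Theorem 3(b) supplies strong solutions that stop.

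For fixed ends, there is a direct construction. Take $\Omega=(-1,1)$, $A=-\partial_x^2$ and $F=0$. Put $f(v)=cv+g(v)$, $\tau=\frac12-t$ and $\mathcal C=\{|x|\le\tau\le\frac12\}$. On pairs of bounded nonnegative Borel functions vanishing outside $\mathcal C$, define the order-preserving map

$$(\mathcal Tq)_\pm(\tau,x)=\int_0^\tau f\Big(\frac{q_++q_-}2\big(\xi,\,x\mp(\tau-\xi)\big)\Big)\,d\xi.$$

Since $1/f$ is integrable at zero, the equations $P'=f(P)$ and $P_1'=f(P_1/2)$ have increasing solutions starting from zero, with $0<P_1\le P$ for $\tau>0$. On $\mathcal C$, set

$$\overline q=(P(\tau),P(\tau)),\qquad\underline q=\big(P_1(\tfrac{\tau+x}2),\,0\big).$$

Then $\underline q\le\mathcal T\underline q\le\mathcal T\overline q\le\overline q$. The iterates of $\overline q$ decrease to a fixed point $q\ge\underline q$, and

$$(\partial_\tau\pm\partial_x)q_\pm=f\big(\tfrac{q_++q_-}2\big).$$

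The function $u=-\frac12\int_0^\tau(q_++q_-)\,d\xi$ satisfies $u_t\pm u_x=q_\pm$ and vanishes near both ends. It is a nonzero finite energy solution of Eq. (2.1) that stops at $t=1/2$.

## 7. Summary

The finite time dynamics proposed in [1] is one side of an alternative. For coupled Duffing oscillators, strings, beams and plates, a strong solution either stops or creeps to rest at the exact rate $t^{-\alpha/(1-\alpha)}$, with limiting shapes governed by Eq. (4.9). Creep persists under small changes of the data. Stopping near equilibrium requires the data to lie on a Lipschitz graph. For arbitrary finite energy data, and in every space dimension, the alternative is between the same creep and exponential decay.

Three questions are not settled here. We have not shown that a fast motion must stop when its data are not in $X_1$, or when assumption (iv) fails, as it does for membranes. Density of the slow data has been proved only near equilibrium. Finally, convergence to a single shape remains open when Eq. (4.9) has a continuum of solutions.

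## References

[1] R. E. Mickens, R. Bullock, W. E. Collins and K. Oyedeji, Nonlinear-damped Duffing oscillators having finite time dynamics, arXiv:1404.5596.

[2] J. I. Díaz and A. Liñán, On the asymptotic behavior of solutions of a damped oscillator under a sublinear friction term, Rev. R. Acad. Cienc. Ser. A Mat. 95 (2001), 155–160.

[3] H. Amann and J. I. Díaz, A note on the dynamics of an oscillator in the presence of strong friction, Nonlinear Anal. 55 (2003), 209–216.

[4] J. L. Vázquez, The nonlinearly damped oscillator, ESAIM Control Optim. Calc. Var. 9 (2003), 231–246.

[5] A. Haraux and E. Zuazua, Decay estimates for some semilinear damped hyperbolic problems, Arch. Rational Mech. Anal. 100 (1988), 191–206.

[6] V. Komornik, *Exact Controllability and Stabilization: The Multiplier Method*, Masson–Wiley, 1994.

[7] A. Haraux, Some simple problems for the next generations, arXiv:1512.06540.

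[8] M. Liao, Universal boundedness and sharp growth and decay rates for nonlinearly damped wave equations, arXiv:2612.42797.

[9] B. Baji, A. Cabot and J. I. Díaz, Asymptotics for some nonlinear damped wave equation: finite time convergence versus exponential decay results, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007), 1009–1028.

[10] R. Hynd and E. Lindgren, A doubly nonlinear evolution for the optimal Poincaré inequality, arXiv:1404.5077.

[11] M. Ghisi, M. Gobbino and A. Haraux, Finding the exact decay rate of all solutions to some second order evolution equations with dissipation, arXiv:1411.6761.

[12] R. Carles and C. Gallo, Finite time extinction by nonlinear damping for the Schrödinger equation, arXiv:1007.0077.

[13] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
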